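\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\age}{{\rm age}}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\tE}{\widetilde E}

\begin{document}
\title[Variance of the exponents]{Variance of the exponents of isolated singularities with finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the variance of the orbifold exponents for every isolated hypersurface singularity and every finite group of linear symmetries. In the weighted homogeneous case, the formula of Ebeling and Takahashi holds with no condition on the group. It becomes an inequality for all curve singularities with a subgroup of ${\rm SL}_2(\CC)$, and for convenient Newton non-degenerate surface singularities with a diagonal subgroup of ${\rm SL}_3(\CC)$.
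\end{abstract}
\maketitle

\section*{Introduction}

Let $f(x_1,\dots,x_n)$ be a polynomial with an isolated critical point at the origin. Its exponents $q_1\le\dots\le q_\mu$ are symmetric about $n/2$. Put $\hat c:=q_\mu-q_1$. The identity of A.~Libgober and J.~Wood \cite{LW} for Hodge numbers has the following counterpart \cite{H,D}.

\begin{theorem}[Hertling, Dimca]
If $f$ is weighted homogeneous, then
\[ \sum_{i=1}^\mu\Big(q_i-\frac n2\Big)^2=\frac1{12}\hat c\,\mu . \]
\end{theorem}

C.~Hertling conjectured that the inequality $\le$ holds for every $f$. For $n=2$ this was proved by M.~Saito \cite{S2} for irreducible curves and by T.~Br\'elivet \cite{Br} in general. E.~Becerra, L.~Katzarkov and E.~Lupercio \cite{BKL1} recently disproved it for $n=4$. They also expressed the left hand side through an embedded resolution \cite[Theorem~4.3]{BKL2}.

If $f$ is invariant under a finite group $G$, the twisted sectors contribute further exponents. Counting all exponents with signs, one obtains a Milnor number $\mu_{(f,G)}$ and a variance $\Var_{(f,G)}$. The main result of \cite{ET} is the following.

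\begin{theorem}[Ebeling--Takahashi]\label{thm:ET}
If $f$ is weighted homogeneous and $G$ is a diagonal subgroup of ${\rm SL}_n(\CC)$, then
\[ \Var_{(f,G)}=\frac1{12}\hat c\,\mu_{(f,G)}. \]
\end{theorem}

By mirror symmetry, the same equality was obtained in \cite{EGT} for invertible polynomials and diagonal groups containing the grading operator. Outside the weighted homogeneous case, the only result with a group that we know is for cusp singularities \cite[Theorem~21]{ET}.

In this paper we remove the hypotheses on both $f$ and $G$. Theorem~\ref{thm:qh} extends Theorem~\ref{thm:ET} to all finite subgroups of ${\rm GL}_n(\CC)$. Our main result, Theorem~\ref{thm:main}, computes the variance of an arbitrary pair $(f,G)$ from an equivariant resolution. It involves only the multiplicities, the discrepancies, and orbifold Euler numbers of strata of codimension one and two.

We then study the orbifold form of Hertling's inequality,
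\begin{equation}\label{eq:H}
\Var_{(f,G)}\le\frac1{12}\hat c\,\mu_{(f,G)}.\tag{$*$}
\end{equation}
We prove it for all $f$ when $G\subset{\rm SL}_2(\CC)$ (Theorem~\ref{thm:curves}). We also prove it for convenient Newton non-degenerate $f$ when $G\subset{\rm SL}_3(\CC)$ is diagonal (Theorem~\ref{thm:surfaces}). It can fail for $G\subset{\rm GL}_2(\CC)$, and for $G\subset{\rm SL}_n(\CC)$ with any $n\ge4$ (Remark~\ref{rem:sharp}). We expect \eqref{eq:H} to hold for all $f$ and all $G\subset {\rm SL}_3(\CC)$, but we have not been able to prove this.

The cancellation of Dedekind sums in Section~1 is the idea of \cite{ET}, which we apply to one abelian subgroup at a time. It reflects the modularity of the elliptic genus, cf.\ \cite{AYS,BKL2}. For the trivial group, logarithmic Riemann--Roch on a resolution was used in \cite{BKL2}.

\section{Basic properties of the $\chi_y$-genus}

Let $f$ have an isolated critical point at $0$ with $f(0)=0$, and let $G\subset{\rm GL}_n(\CC)$ be a finite group leaving $f$ invariant. Write ${\bf e}[x]=e^{2\pi\sqrt{-1}x}$. If $g\in G$ has eigenvalues ${\bf e}[a_i]$ with $0\le a_i<1$, put $\age(g)=\sum a_i$.

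Let $f^g$ be the restriction of $f$ to the fixed space of $g$, and let $n_g$ be the dimension of this space. At a fixed point, $df$ vanishes on the other eigenspaces of $g$, so $f^g$ has an isolated critical point. Let $\cH_{f^g}=\bigoplus_q\cH^q_{f^g}$ be the graded space of the Hodge filtration on its vanishing cohomology, graded by the exponents \cite{St}. For $n_g=0$ it is $\CC$ in degree $0$. The centralizer $C(g)$ preserves the polarized mixed Hodge structure. Hence the exponents of the invariant part are symmetric about $n_g/2$.

\begin{definition}
The {\em $\chi_y$-genus} of $(f,G)$ is the sum over conjugacy classes
\[
\chi(f,G)(y):=\sum_{[g]}(-1)^{n-n_g}\sum_q\dim(\cH^q_{f^g})^{C(g)}\,y^{q+\age(g)-\frac n2}.
\]
\end{definition}

For diagonal $G\subset {\rm SL}_n(\CC)$ this is the definition of \cite{ET}; see \cite{EGT,M} for other groups. We always put $y=e^z$. Since $\age(g)+\age(g^{-1})=n-n_g$, the $\chi_y$-genus is even in $z$. The Milnor number and the variance are defined by
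\[ \chi(f,G)=\mu_{(f,G)}+\tfrac12\Var_{(f,G)}z^2+O(z^4). \]
Let $\alpha$ be the smallest exponent of $f$, so that $\hat c=n-2\alpha$. Define $\Lambda_{(f,G)}$ and $\delta_{(f,G)}$ by
\[
\Var_{(f,G)}=\frac n{12}\mu_{(f,G)}-\frac16\Lambda_{(f,G)}=\frac{\hat c}{12}\mu_{(f,G)}-\frac16\delta_{(f,G)} .
\]
Thus $\delta_{(f,G)}=\Lambda_{(f,G)}-\alpha\mu_{(f,G)}$, and \eqref{eq:H} says that $\delta_{(f,G)}\ge0$.

Let $\cP$ be the set of commuting pairs $(g,h)$ in $G$. Writing dimensions of invariants as averages of traces turns $\chi(f,G)$ into a sum $\frac1{|G|}\sum_\cP$. The orbifold Euler number of a $G$-variety $V$ is
\[ e(V,G):=\frac1{|G|}\sum_{(g,h)\in\cP}e(V^{g,h}). \]
For a point it is the number $k(G)$ of conjugacy classes.

We shall group the pairs in $\cP$ by the abelian subgroup $A$ which they generate. For functions on $A\times A$, write $\Phi\sim\Psi$ if they have the same sum over the pairs generating $A$. By M\"obius inversion, this holds if they have the same sum over $B\times B$ for every subgroup $B\subset A$. The functions below are compatible with restriction to subgroups, so it will suffice to compute sums over $A\times A$.

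For a character $\lambda$ of $A$ and $(g,h)\in A\times A$, put
\[
p_\lambda(z,x):=\begin{cases}y^{a-\frac12}&\text{if }\lambda(g)={\bf e}[a],\ 0<a<1,\\[1mm]
\dfrac{y^{\frac12}-\lambda(h)e^xy^{-\frac12}}{1-\lambda(h)e^x}&\text{if }\lambda(g)=1.\end{cases}
\]
Expanding up to terms of degree three in $(z,x)$ gives
\begin{equation}\label{eq:p}
p_\lambda(z,x)=\varepsilon\cdot\exp\big(u_\lambda z+\tfrac12v_\lambda(z^2-2zx)+\cdots\big),
\end{equation}
where
\[
(\varepsilon,u_\lambda,v_\lambda)=\begin{cases}
(1,\ a-\frac12,\ 0)&\text{if }\lambda(g)\ne1,\\
\big(1,\ \frac12\frac{1+\lambda(h)}{1-\lambda(h)},\ \frac{-\lambda(h)}{(1-\lambda(h))^2}\big)&\text{if }\lambda(g)=1\neq\lambda(h),\\
(\frac{x-z}x,\ 0,\ \frac1{12})&\text{if }\lambda(g)=\lambda(h)=1.
\end{cases}
\]

\begin{lemma}\label{lem:uv}
For all characters $\lambda,\lambda'$ one has $u_\lambda\sim0$, $v_\lambda\sim\frac1{12}$ and $u_\lambda u_{\lambda'}\sim0$.
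\end{lemma}

\begin{proof}
The function $u_\lambda$ changes sign when $g$ and $h$ are inverted. The second relation follows from $-\sum\zeta/(1-\zeta)^2=(r^2-1)/12$, where $\zeta\ne1$ runs over the $r$-th roots of unity \cite[Proposition~13]{ET}.

For $a\in\RR/\ZZ$ put $s(a)=a-\lfloor a\rfloor-\frac12$ and $t(a)=\frac{\sqrt{-1}}2\cot\pi a$, with $s(0)=t(0)=0$. Let $K$ be the kernel of $(\lambda,\lambda')$ and $H\subset(\RR/\ZZ)^2$ its image, written additively. As $t$ is odd, the mixed terms cancel, and
\[
\sum_{A\times A}u_\lambda u_{\lambda'}=|K|^2\sum_{(a,a')\in H}\big(|H|\,s(a)s(a')+t(a)t(a')\big).
\]
We have $\sum_{j=1}^rs(a+j/r)=s(ra)$ and $\sum_{j=1}^rt(a+j/r)=r\,t(ra)$. These relations allow us to divide $H$ by its intersections with the two axes. So we may assume that $H$ is generated by $(1/r,c/r)$ with $c$ prime to $r$. The sum then vanishes by the cotangent formula for Dedekind sums \cite[5.2 Theorem~1]{HZ}.
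\end{proof}

For a positive integer $N$ and $\gamma\in[0,1)$, put
\[
b_{\lambda,N}(\gamma):=\begin{cases}\lambda(h)^{\lfloor\gamma N\rfloor}/(1-\lambda(h)^{-1})&\text{if }\lambda(h)\ne1,\\ \lfloor\gamma N\rfloor+\frac12-\gamma N&\text{if }\lambda(h)=1.\end{cases}
\]

\begin{lemma}\label{lem:kappa}
Suppose that $\lambda^N\lambda'^{N'}=1$. Put $d=\gcd(N,N')$ and $\rho=\lambda^{N/d}\lambda'^{N'/d}$. Let $\kappa(g,h)=\int_0^1b_{\lambda,N}b_{\lambda',N'}d\gamma$ if $\lambda(g)=\lambda'(g)=1$, and $\kappa(g,h)=0$ otherwise. Then $\kappa\sim d^2/(12NN')$ if $\rho=1$, and $\kappa\sim0$ if $\rho\neq1$.
\end{lemma}

\begin{proof}
We must show that $\sum_{A\times A}\kappa=|\ker\rho|^2d^2/(12NN')$. We have the Fourier expansion
\[
b_{\lambda,N}(\gamma)=\sum_{k\ne0,\ {\bf e}[k]=\lambda(h)}\frac{{\bf e}[kN\gamma]}{2\pi\sqrt{-1}\,k}.
\]
In the product $b_{\lambda,N}b_{\lambda',N'}$ all frequencies $kN+k'N'$ are integers. So only the terms with $(k,k')=t\,(N',-N)/d$ survive integration, and each contributes $d^2/(4\pi^2t^2NN')$.

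Let $K=\ker\lambda\cap\ker\lambda'$ and $m=|\ker\rho|/|K|$. As $h$ runs through $A$, the number $t$ runs $|K|$ times through $\frac1m\ZZ\setminus\{0\}$. There are $|K|$ choices of $g$, and $\sum t^{-2}=m^2\pi^2/3$.
\end{proof}

\section{Variance of the exponents}

\begin{theorem}\label{thm:qh}
Let $f$ be weighted homogeneous with an isolated critical point, and let $G\subset{\rm GL}_n(\CC)$ be any finite group leaving $f$ invariant. Then
\[ \Var_{(f,G)}=\frac1{12}\hat c\,\mu_{(f,G)}. \]
\end{theorem}

\begin{proof}
We first choose a grading which commutes with $G$. The linear maps preserving $\CC f$ form an algebraic group, and its maximal compact subgroups are conjugate. After conjugating the grading, we may therefore assume that its circle action and $G$ preserve the same Hermitian form. The Euler field $\xi$, with $\xi f=f$, is then a positive definite Hermitian operator. Its average over $G$ has the same properties and commutes with $G$. The conditions on the eigenvalues are linear with rational coefficients, so we can move them to positive rational numbers $w_1,\dots,w_n$. Then $\hat c=\sum(1-2w_i)$.

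An abelian subgroup $A\subset G$ can be diagonalized together with the grading, with characters $\lambda_1,\dots,\lambda_n$. As in \cite[Theorem~6]{ET}, the Koszul resolution of the Jacobian algebra of $f^g$ shows that $(g,h)\in A\times A$ contributes $\prod_ip_{\lambda_i}(z,w_iz)$ to $(-1)^n|G|\chi(f,G)$. By \eqref{eq:p} and Lemma~\ref{lem:uv},
\[
\prod_ip_{\lambda_i}(z,w_iz)\sim\prod_{\lambda_i=1}\Big(1-\frac1{w_i}\Big)\cdot\Big(1+\frac{\hat c}{24}z^2\Big)\pmod{z^3}.
\]
Now sum over $A$.
\end{proof}

Let $f$ be arbitrary and $n\ge2$. Choose a projective $G$-equivariant embedded resolution $\pi:Y\to(\CC^n,0)$ which is an isomorphism outside $0$. Write
\[
D={\rm div}(f\circ\pi)=\sum_{i\ge0}N_iE_i,\qquad K_Y=\sum_{i\ge0}(\nu_i-1)E_i,\qquad E=\sum_{i\ge0}E_i .
\]
Here $E_0$ is the strict transform, so $N_0=\nu_0=1$, and $\pi^{-1}(0)=\bigcup_{i\ge1}E_i$. We require each $E_i$ to be smooth and $G$-invariant; it may be disconnected. Functorial resolution provides such a $\pi$.

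Let $E_I^\circ$ be the set of points lying on $E_i$ exactly for $i\in I$, and put $d_I=\gcd(N_i)_{i\in I}$. Let $\tE_I^\circ\to E_I^\circ$ be the usual covering of degree $d_I$. Its fibre over a point consists of the germs of $d_I$-th roots of $f\circ\pi$. If a subgroup fixes the point and acts on the normal lines of the $E_i$ by characters $\lambda_i$, then it permutes the fibre through the character $\prod_{i\in I}\lambda_i^{N_i/d_I}$.

To apply Riemann--Roch we compactify. The proof of finite determinacy becomes equivariant if one averages its vector field over $G$. So we may add to $f$ a general invariant form of large degree $d$ divisible by $|G|$. These forms have no common zero except $0$. By Bertini's theorem, the closure of $f=0$ in $\PP^n$ is then smooth outside $0$ and transversal to the hyperplane at infinity.

Resolving the total space of the pencil $f=t$ equivariantly over $t=\infty$, we obtain a smooth projective $G$-variety $X$ and an invariant morphism $f:X\to\PP^1$. The origin is the only critical point on the fibre $X_0$. We extend $\pi$ to $Y\to X$ and fix a small $t\ne0$.

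Let $X^g_a$ be the part of $X^g$ where $g$ has age $a$ on the tangent space. For an invariant locally closed subset $S\subset X$, put
\[
[S]:=\frac1{|G|}\sum_{(g,h)\in\cP}\sum_{a,k,p}(-1)^ky^{p+a-\frac n2}\,{\rm tr}\big(h\,|\,{\rm Gr}_F^pH^k_c(S\cap X^g_a)\big).
\]
For smooth closed $V\subset X$ and a cohomology class $\eta$, put
\[ \langle\eta\rangle_V:=\frac1{|G|}\sum_{\cP}\int_{V^{g,h}}\eta\,c(V^{g,h}). \]
We shall use the following rule. Let $x_j$ be the Chern roots of a bundle of rank $\dim Z$ on $Z$, with total Chern class $c$. Let $U=U_0+U_1+\cdots$ be a series in $z$ and cohomology classes, graded by total degree. Then
\begin{equation}\label{eq:rule}
\int_Z\prod_j(x_j-z)\,U=\sum_k(-z)^k\int_Zc\cdot U_k|_{z=-1}.
\end{equation}
The next statement is an orbifold Libgober--Wood identity, cf.\ \cite{JT,T}.

\begin{lemma}\label{lem:LW}
Let $V=X$ or $V=X_t$, and let $m=\dim V$. Then
\[
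y^{\frac{n-m}2}[V]=\Big(1+\frac m{24}z^2\Big)e(V,G)+\frac{z^2}{12}\langle c_1(V)\rangle_V+O(z^3).
\]
\end{lemma}

\begin{proof}
By the holomorphic Lefschetz formula \cite{AS}, a component $Z$ of $V^{g,h}$ contributes $\int_Z\prod_jx_j\prod_kp_{\lambda_k}(z,x_k)$. Here $x_j$ runs over the Chern roots of $T_Z$, and $(\lambda_k,x_k)$ over the characters and Chern roots of $T_V|_Z$. By \eqref{eq:p} and Lemma~\ref{lem:uv}, the integrand may be replaced by $\prod_j(x_j-z)\,(1+\frac1{24}(mz^2-2zc_1(V)))$. Apply \eqref{eq:rule}.
\end{proof}

Put $J_\gamma=\cO_Y(\lfloor\gamma D\rfloor)$. Let $W_a$ be the union of those components of $Y^g$ of age $a$ which are not contained in $E$. Along $W_a$, the element $g$ acts trivially on the normal lines of the $E_i$. Hence $D|_{W_a}$ has normal crossings and the same multiplicities as $D$. Define the step function
\[
R(\gamma):=\frac1{|G|}\sum_{\cP}\sum_{a,p,q}(-1)^{p+q}y^{p+a-\frac n2}\,{\rm tr}\big(h\,|\,H^q(W_a,\Omega^p_{W_a}(\log E)\otimes J_\gamma)\big).
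\]
Write $\hat A(x)=\frac{x/2}{\sinh(x/2)}$ and $T:=\hat A(z)\int_0^1y^{\gamma-\frac12}R(\gamma)\,d\gamma$.

\begin{proposition}\label{prop:int}
One has $(-1)^n\chi(f,G)=[X]-y[X_t]-T$.
\end{proposition}

\begin{proof}
Label the monodromy eigenvalues by $\gamma\in[0,1)$, so that a vanishing class of $f^g$ in ${\rm Gr}^p_F$ with label $\gamma$ has exponent $n_g-p-\gamma$. Define $[\lim]$ like $[X_t]$, but using the limit mixed Hodge structure and $y^{p+\gamma}$ in place of $y^p$. The exact sequence of vanishing cycles and the symmetry of the exponents give
\[ (-1)^n\chi(f,G)=[X_0]-[\lim]. \]
The Hodge spaces of $H^*_c(W_a\setminus E)$ are $H^q(\Omega^p_{W_a}(\log E)(-E))$. Therefore $[X_0]=[X]-R(0^-)$.

By \cite[\S2]{St}, the part of ${\rm Gr}_F^pH^{p+q}_{\lim}$ with label $\gamma$ is
\[ H^q\big(W_a,\Omega^p_{W_a/\PP^1}(\log E)\otimes J_\gamma/J_{\gamma^-}\big), \]
compatibly with automorphisms. Near $E$, the invariant form $df/f$ spans a trivial subbundle of $\Omega^1_{W_a}(\log E)$. Hence
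\[
(1-y)[\lim]=\sum_{0\le\gamma<1}y^\gamma\big(R(\gamma)-R(\gamma^-)\big)=yR(1^-)-R(0^-)-z\int_0^1y^\gamma R\,d\gamma .
\]
Finally, $J_{1^-}=\cO(D-E)\cong\cO(X_t-E)$ equivariantly, so $R(1^-)-R(0^-)=(1-y)[X_t]$. Combining these equations gives the statement.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $f$ have an isolated critical point, and let $G\subset{\rm GL}_n(\CC)$ be any finite group leaving $f$ invariant. Then $\Var_{(f,G)}=\frac n{12}\mu_{(f,G)}-\frac16\Lambda_{(f,G)}$, where
\begin{align*}
(-1)^{n-1}\mu_{(f,G)}&=\sum_{i\ge1}e(\tE_i^\circ,G)-k(G),\\
(-1)^{n-1}\Lambda_{(f,G)}&=\sum_{i\ge1}\frac{\nu_i\,e(\tE_i^\circ,G)-e(E_i^\circ,G)}{N_i}-\sum_{0\le i<j}\frac{e(\tE_{ij}^\circ,G)}{\lcm(N_i,N_j)}.
\end{align*}
\end{theorem}

\begin{proof}
a) We expand $T$ by the Lefschetz formula. Let $Z$ be a component of $Y^{g,h}$, let $\lambda_i$ be the character of $\langle g,h\rangle$ on $\cO(E_i)|_Z$, and put $I=\{i\,|\,\lambda_i\ne1\}=\{i\,|\,Z\subset E_i\}$. Invariance of $f$ gives $\prod\lambda_i^{N_i}=1$. The component $Z$ contributes to $T$ only if $\lambda_i(g)=1$ for all $i$.

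Let $x_j$ be the Chern roots, and $c^Z$ the total Chern class, of $T_Z(-\log\sum_{i\notin I}E_i)$. Let $(\lambda'_k,x'_k)$ be the characters and Chern roots of the normal bundle of $Z$ in $\bigcap_{i\in I}E_i$. The contribution of $Z$ is $\int_0^1d\gamma\int_Z\prod_j(x_j-z)\,U$, with
\begin{multline*}
U=\hat A(z)\,y^{\gamma-\frac12}\prod_j\frac{\hat A(x_j)}{\hat A(x_j-z)}\prod_kp_{\lambda'_k}(z,x'_k)\\
\times\prod_{i\notin I}\hat A(E_i)e^{(\lfloor\gamma N_i\rfloor+\frac12)E_i}
\prod_{i\in I}\frac{(y^{-\frac12}-y^{\frac12})(\lambda_i(h)e^{E_i})^{\lfloor\gamma N_i\rfloor}}{1-\lambda_i(h)^{-1}e^{-E_i}} .
\end{multline*}
By \eqref{eq:rule}, the coefficient of $z^2$ is $\int_Zc^Z\,\overline U$, where $\overline U=\int_0^1U_2|_{z=-1}\,d\gamma$. It vanishes if $|I|>2$. Put $b_i=b_{\lambda_i,N_i}$ and $b_*=b_{1,1}=\frac12-\gamma$. Since $D$ is a fibre, $D^2=D\cdot E_i=0$ in cohomology.

Suppose that $I=\emptyset$. The linear part of $\log U$ is
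\[ -zb_*+\gamma D+\sum_ib_iE_i+z\sum_ku_{\lambda'_k}. \]
Its quadratic part is
\[
\frac1{24}\Big(-z^2-\sum_iE_i^2+\sum_j(z^2-2zx_j)\Big)+\frac12\sum_kv_{\lambda'_k}(z^2-2zx'_k).
\]
All pairs generating $\langle g,h\rangle$ contribute, so Lemma~\ref{lem:uv} applies. Put $c_1^{\log}=c_1(T_Y(-\log E))$. Using $\int b_*^2=\int b_i^2=\frac1{12}$, we get
\[
\overline U\sim\frac n{24}+\frac{c_1^{\log}-D}{12}+\sum_iE_i\int b_*b_i+\sum_{i<j}E_iE_j\int b_ib_j .
\]

Suppose that $I=\{i\}$. Then $U_2=-zb_i\,(\gamma z+\sum_j\lfloor\gamma N_j\rfloor E_j+\ell)$, where $\ell$ does not depend on $\gamma$. We have $D|_Z=0$ and $\int b_i=\int b_ib_{1,N_i}=0$. Therefore
\[ \overline U=\int b_*b_i+\sum_{j\ne i}E_j\int b_ib_j. \]
Finally, if $I=\{i,j\}$, then $\overline U=\int b_ib_j$.

b) For $I\subset I'$ one has $\int_Zc^Z\prod_{i\in I'\setminus I}E_i=e(Z\cap E^\circ_{I'})$. So in all three cases, the points of $(E_i^\circ)^{g,h}$ are counted with the weight $\int b_*b_i$, and those of $(E_{ij}^\circ)^{g,h}$ with the weight $\int b_ib_j$. These weights occur exactly when $g$ acts trivially on the normal lines. By Lemma~\ref{lem:kappa} and the description of the coverings, these terms add up to $\Sigma/12$, where
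\[
\Sigma=\sum_{i\ge0}\frac{e(E_i^\circ,G)}{N_i}+\sum_{i<j}\frac{e(\tE_{ij}^\circ,G)}{\lcm(N_i,N_j)} .
\]
Put $\langle\eta\rangle'=\frac1{|G|}\sum_\cP\sum_{Z\not\subset E}\int_Z\eta\,c^Z$. Then
\[
\langle E_i\rangle'=\frac{e(\tE_i^\circ,G)}{N_i},\qquad \langle D\rangle'=e(X_t,G)=\sum_{i\ge0}e(\tE_i^\circ,G).
\]
The constant term of $T$ is $e(X\setminus X_0,G)$. Proposition~\ref{prop:int} therefore gives $(-1)^n\mu_{(f,G)}=e(X_0,G)-e(X_t,G)$, which is the first formula.

The coefficient of $z^2$ in $T$ is
\[ \frac n{24}e(X\setminus X_0,G)+\frac1{12}\big(\langle c_1^{\log}\rangle'-e(X_t,G)+\Sigma\big). \]
By Lemma~\ref{lem:LW}, the coefficient of $z^2$ in $y[X_t]$ is $\frac{n+2}{24}e(X_t,G)+\frac1{12}\langle c_1(X)\rangle_{X_t}$. Since $c_1^{\log}=\pi^*c_1(X)-\sum\nu_iE_i$, we obtain
\[
(-1)^{n-1}\Lambda_{(f,G)}=\sum_{i\ge0}\frac{\nu_i\,e(\tE_i^\circ,G)}{N_i}-\Sigma+C(c_1(X)),
\]
where $C(\eta)=\langle\eta\rangle_X-\langle\pi^*\eta\rangle'-\langle\eta\rangle_{X_t}$. The two terms with denominator $N_0$ alone cancel, because $\tE_0^\circ=E_0^\circ$.

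c) It remains to show that $C(H)=0$ for a very ample class $H$. Let $H^{(k)}$ be the intersection of $k$ general members of $|H|$. By adjunction, $\int_ZH\,c(T_Z(-\log B))=\sum_{k\ge1}e((Z\setminus B)\cap H^{(k)})$ for a normal crossing divisor $B$. Thus $|G|\,C(H)$ is the sum of the differences
\[ e(X_0^{g,h}\cap H^{(k)})-e(X_t^{g,h}\cap H^{(k)}). \]
Since $H^{(k)}$ misses the origin, $X^{g,h}\cap H^{(k)}$ is smooth and proper over a small disc around $0\in\PP^1$. So each difference is zero.
\end{proof}

\section{Variance of the exponents for curve singularities with group actions}

Like Br\'elivet \cite{Br} for the trivial group, we write the defect as a sum over the edges of a tree.

\begin{theorem}\label{thm:curves}
Let $n=2$ and let $G\subset{\rm SL}_2(\CC)$ be any finite group. Then \eqref{eq:H} holds for every invariant $f$ with an isolated critical point.
\end{theorem}

\begin{proof}
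In this proof the $E_i$ denote the irreducible components of $E$, including the branches of the strict transform. They are the vertices of a tree, on which $G$ acts without reversing edges. Put $\phi_i=\nu_i/N_i$.

The minimum of the $\phi_i$ is $\alpha$ \cite{V2}, and it is attained on an exceptional curve. For each $c>0$, the vertices with $\phi_i\le c$ span a connected subtree \cite[Theorem~5.48]{KM}. So there is an exceptional $G$-invariant vertex $o$ with $\phi_o=\alpha$. We orient the edges away from $o$. Then every edge $\epsilon=(i\to j)$ satisfies
\[ s_\epsilon:=N_i\nu_j-N_j\nu_i\ge0 . \]

a) Let $r_\epsilon$ be the absolute value of the determinant of the intersection matrix of the exceptional curves beyond $\epsilon$, including $E_j$. Let $\epsilon'$ run over the edges leaving $j$, and put $r'_\epsilon=\prod r_{\epsilon'}$. If $E_j$ is a branch of the strict transform, put $r_\epsilon=1$ and $r'_\epsilon=0$ instead. Define
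\[
q_\epsilon=r_\epsilon N_j-r'_\epsilon N_i,\qquad a_\epsilon=r_\epsilon\nu_j-r'_\epsilon\nu_i .
\]
Then $r_\epsilon s_\epsilon=N_ia_\epsilon-\nu_iq_\epsilon$. For a branch of the strict transform, $q_\epsilon=a_\epsilon=1$. For exceptional $E_j$ we have $r_\epsilon/r'_\epsilon=-E_j^2-\sum r'_{\epsilon'}/r_{\epsilon'}$. Together with $D\cdot E_j=0$ and adjunction, this gives
\begin{equation}\label{eq:rec}
\frac{q_\epsilon}{r'_\epsilon}=\sum\frac{q_{\epsilon'}}{r_{\epsilon'}},\qquad
\frac{a_\epsilon}{r'_\epsilon}=1-\sum\Big(1-\frac{a_{\epsilon'}}{r_{\epsilon'}}\Big).
\end{equation}
Hence $q_\epsilon\ge0$, and so $a_\epsilon\ge0$. The whole intersection matrix is unimodular, so the $r_{\epsilon'}$ at a vertex are pairwise coprime. If all $a_{\epsilon'}$ equal $1$, then \eqref{eq:rec} forces that at most one $r_{\epsilon'}$ exceeds $1$, and then $a_\epsilon=1$. By induction, both statements hold everywhere.

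At $o$ the same computation gives $\nu_o/\prod r_\epsilon=2-\sum(1-1/r_\epsilon)$. The only pairwise coprime triple of integers $>1$ making the right side positive is $(2,3,5)$. It would give $\nu_o=1$, which is impossible. So at most two $r_\epsilon$ exceed $1$, and $\nu_o=2+\sum(r_\epsilon-1)$.

Let $m_\epsilon=-\sum N_ke(E_k^\circ)$, summed over the exceptional curves beyond $\epsilon$. We claim that
\begin{equation}\label{eq:m}
m_\epsilon\ge(q_\epsilon-1)N_i/r_\epsilon,\qquad\text{where }\ N_i/r_\epsilon=s_\epsilon+\nu_iq_\epsilon/r_\epsilon .
\end{equation}
For a branch of the strict transform, both sides of the inequality vanish. Otherwise, induction and \eqref{eq:rec} give $m_\epsilon\ge(q_\epsilon-1)N_j/r'_\epsilon$. The claim follows because $N_j/r'_\epsilon-N_i/r_\epsilon=q_\epsilon/(r_\epsilon r'_\epsilon)$.

b) We evaluate the terms of Theorem~\ref{thm:main}. The group acts freely on $\CC^2\setminus\{0\}$, hence on the coverings $\tE_i^\circ$. Moreover,
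\[ -\sum_i(\phi_i-\alpha)N_ie(E_i^\circ)=\sum_\epsilon \frac{s_\epsilon m_\epsilon}{N_iN_j}. \]
An abelian subgroup $A\subset G$ is cyclic. If it preserves an exceptional curve $E_j$, then $e(E_j^A)=2$, and by coprimality $A$ fixes each edge leaving $j$ with $r_{\epsilon'}>1$. By a), we get $e((E_j^\circ)^A)=r'_\epsilon-\sum r_{\epsilon'}$, summed over the fixed edges leaving $j$. For $j=o$, the same holds with $\nu_o$ in place of $r'_\epsilon$. Therefore
\[ \sum_i\frac{e((E_i^\circ)^A)}{N_i}=\alpha-\sum_{\epsilon\text{ fixed by }A}\frac{q_\epsilon}{N_iN_j}. \]

The stabilizer of the node $\epsilon$ is abelian; let $k_\epsilon$ be its order. Its invariant monomials in linearizing coordinates form a lattice $M_\epsilon\subset\ZZ^2$ of index $k_\epsilon$. This lattice contains $(N_i,N_j)$. It also contains $(\nu_i,\nu_j)$, because $dx_1\wedge dx_2$ is invariant. In particular $k_\epsilon$ divides $s_\epsilon$.

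Let $d_\epsilon$ be the divisibility of $(N_i,N_j)$ in $M_\epsilon$. With $\rho$ as in Lemma~\ref{lem:kappa}, we have $k_\epsilon d_\epsilon=\gcd(N_i,N_j)\,|\ker\rho|$. Theorem~\ref{thm:main} now reads
\[
|G|\,\delta_{(f,G)}=\sum_{\epsilon=(i\to j)}\frac{s_\epsilon m_\epsilon+k_\epsilon^2(d_\epsilon^2-q_\epsilon)}{N_iN_j}.
\]

c) Each summand is non-negative.
\begin{itemize}
\item If $s_\epsilon=0$, then $(N_i,N_j)=q_\epsilon(\nu_i,\nu_j)$, so $d_\epsilon\ge q_\epsilon$.
\item If $s_\epsilon>0$ and $q_\epsilon\ge1$, then $s_\epsilon m_\epsilon\ge s_\epsilon^2(q_\epsilon-1)\ge k_\epsilon^2(q_\epsilon-1)$ by \eqref{eq:m}.
\item If $q_\epsilon=0$, then $(N_i,N_j)=s_\epsilon(r_\epsilon,r'_\epsilon)$. Hence $k_\epsilon d_\epsilon\ge s_\epsilon$, while $m_\epsilon\ge-s_\epsilon$ by \eqref{eq:m}.\qedhere
\end{itemize}
\end{proof}

\section{Variance of the exponents for Newton non-degenerate singularities with group actions}

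Let $G$ be diagonal, and let $f$ be convenient and non-degenerate for its Newton boundary $\Gamma$. Let $e_1,\dots,e_n$ be the standard basis, and let $a_ie_i$ be the vertices on the axes. For $J\subset\{1,\dots,n\}$, put $\Gamma^J=\Gamma\cap\RR^J$, and let $G^J$ be the subgroup fixing $\CC^J$ pointwise.

For a face $\sigma$, let ${\rm vol}(\sigma)$ be the normalized volume of ${\rm conv}(0,\sigma)$ in the lattice $\ZZ^n\cap\RR\sigma$. Let $G_\sigma$ be the subgroup fixing all monomials of this lattice.

A facet $F$ of $\Gamma^J$, of dimension $|J|-1$, determines weights $w_i^F$, $i\in J$, for which it has degree one. For $i\notin J$, put $w_i^F=w_i^{F_i}$, where $F_i$ is the facet of $\Gamma^{J\cup\{i\}}$ containing $F$. Put $\phi_F=\sum_{i=1}^nw_i^F$. For $J=\emptyset$ there is one facet, with ${\rm vol}=1$ and $w_i=1/a_i$. By \cite{S1}, $\alpha$ is the minimum of $\phi_F$ over the facets of $\Gamma$.

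A {\em ridge} of $\Gamma^J$ is a face $\sigma$ of dimension $|J|-2$ lying in two facets $F,F'$ of $\Gamma^J$. Let $l(\sigma)$ be the lattice length of $(w_i^F-w_i^{F'})_{i\in J}$.

\begin{proposition}\label{prop:toric}
Summing over the facets $F$ and ridges $\sigma$ of $\Gamma^J$, one has
\[
|G|\,\delta_{(f,G)}=\sum_J(-1)^{n-|J|}\Big(|G^J|^2\sum_F{\rm vol}(F)(\phi_F-\alpha)+\sum_\sigma|G_\sigma|^2\,{\rm vol}(\sigma)\,l(\sigma)\Big).
\]
\end{proposition}

\begin{proof}
Take a toric resolution as in \cite{V1} which does not subdivide the proper faces of the positive orthant. The exceptional divisors correspond to positive vectors $w$, and $\nu_w=\sum w_i$. We decompose the strata by torus orbits.

Consider the orbit of a cone spanned by one vector $w$ and the $e_i$, $i\notin J$. Let $F$ be the corresponding face of $\Gamma^J$. The part of $\tE_w^\circ$ over this orbit is $\{f_F=1\}\subset(\CC^*)^J$. Its Euler number is $(-1)^{|J|-1}{\rm vol}(F)$ if $F$ is a facet, and $0$ otherwise \cite{V1}. The group $G/G^J$ acts freely on it. This gives the terms with $\alpha$, the term $J=\emptyset$ coming from $k(G)=|G|$. It also gives the terms with $\phi_F$ for $J\neq\emptyset$, but with $\nu_w/N_w$ in place of $\phi_F$.

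Next consider a cone spanned by $w,w'$ and the $e_i$, $i\notin J$, with face $\sigma$. The part of $\tE^\circ_{ww'}$ over its orbit has Euler number $0$ unless $\dim\sigma=|J|-2$. In that case it is $\{f_\sigma=1\}$ in the torus with character lattice $\ZZ^n\cap\RR\sigma$. Its Euler number is then $(-1)^{|J|}{\rm vol}(\sigma)$, and $G/G_\sigma$ acts freely.

The number $1/\lcm(N_w,N_{w'})$ is the lattice length of the $J$-part of $w/N_w-w'/N_{w'}$. If $\sigma$ is a ridge, these lengths add up to $l(\sigma)$. Otherwise $\sigma$ is a facet $F$ of some $\Gamma^{J\setminus\{i\}}$. The lengths then add up to $w_i/N_w-w_i^F$, where $w$ is the vector attached to $F$ above. These terms correct $\nu_w/N_w$ to $\phi_F$.

There remain the terms $-(e(E_w^\circ,G)+e(E_{0w}^\circ,G))/N_w$. The union $E_w^\circ\cup E_{0w}^\circ$ consists of whole orbits, so only torus fixed points count. There is one for each axis, with $N_w=a_i$. This gives the term $\phi_\emptyset=\sum1/a_i$.
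\end{proof}

\begin{remark}\label{rem:sharp}
a) Let $f=x_1^6+x_1^2x_2^2+x_2^6$ and $G=\langle{\rm diag}(-1,1)\rangle$. The proposition gives $2\delta_{(f,G)}=4(\frac13-\frac12)+2\cdot\frac16<0$. So Theorem~\ref{thm:curves} does not extend to ${\rm GL}_2(\CC)$.

b) Let $f=x_1^5+\dots+x_4^5+x_1x_2x_3x_4$, and let $G\subset{\rm SL}_4(\CC)$ be the group of the $125$ diagonal matrices of determinant one whose entries are fifth roots of unity. Then
\[ 125\,\delta_{(f,G)}=-\tfrac15(5^6-4\cdot5^5+6\cdot5^4)+6\cdot5^3=-625. \]
Adding squares of invariant variables does not change $\delta_{(f,G)}$. So \eqref{eq:H} fails for every $n\ge4$.
\end{remark}

From now on let $n=3$ and $G\subset{\rm SL}_3(\CC)$. Put $r=|G|$ and $r_i=|G^{\{i\}}|$. The groups $G^J$ with $|J|\ge2$ are trivial. The lattice $M\subset\ZZ^3$ of invariant monomials has index $r$ and contains $\omega=(1,1,1)$.

Triangulate $\Gamma$ without new vertices. For a triangle $F$, put $\psi_F=\phi_F-\alpha\ge0$ and $V_F={\rm vol}(F)/r$. For a vertex $v$, let $d_v$ be its divisibility in $M$. If $v\in\partial\Gamma$, put $\eta_v(m)=\min\{m_i\,|\,v_i=0\}$; otherwise put $\eta_v=0$. For an edge $\sigma=[v,v']$, let $d_\sigma$ be the index of $\ZZ v+\ZZ v'$ in $M\cap\RR\sigma$, and put
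\[
s_\sigma=|\det(v,v',\omega)|/r,\qquad H_\sigma=d_v^2\,\eta_v(v')+d_{v'}^2\,\eta_{v'}(v).
\]
Then $d_vd_{v'}$ divides $d_\sigma$, and $d_\sigma$ divides $s_\sigma$ and $V_F$ for $F\supset\sigma$.

An edge $\sigma$ of $F$ is called {\em flat} if $s_\sigma=0$. Otherwise it is {\em outgoing} or {\em incoming} for $F$, according as $\omega$ lies on the same side of the plane $\RR\sigma$ as $F$ or not. Edges in $\partial\Gamma$ are outgoing, and they satisfy $H_\sigma=0$ and $d_\sigma=s_\sigma$.

For an edge which is not flat, define
\[ P_\sigma=(H_\sigma-\beta_\sigma^2)/s_\sigma . \]
Here $\beta_\sigma=d_\sigma$ if $\sigma\subset\partial\Gamma$. Otherwise $\beta_\sigma$ is the product of the $d_v$ over the endpoints in $\partial\Gamma$, and $\beta_\sigma=0$ if there is no such endpoint. Always $\beta_\sigma\le d_\sigma$. If $\sigma$ has an interior endpoint, then $P_\sigma\ge0$.

Finally we use the three half-lines $re_i+\lambda\omega$, $\lambda\ge0$. Let $L_F$ be the total $\lambda$-length of their parts in the cone over $F$. Let $A_F$ be the sum of $r_id_{a_ie_i}$ over those $i$ for which the $i$-th half-line starts in this cone. A segment running along a flat edge is assigned to one of the two adjacent triangles.

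\begin{lemma}\label{lem:sum}
One has $\delta_{(f,G)}\ge\sum_{\psi_F>0}\psi_FQ_F$, where
\[
Q_F=V_F+L_F+A_F-\sum_{\sigma\text{ incoming}}P_\sigma+\sum_{\sigma\text{ outgoing}}P_\sigma .
\]
\end{lemma}

\begin{proof}
Let $\sigma=[v,v']\not\subset\partial\Gamma$ lie in the triangles $F$ and $F'$. Write $w^F-w^{F'}=\pm t_\sigma(v\times v')/r$ with $t_\sigma\ge0$. If $\sigma$ is outgoing for $F$, convexity gives $\psi_{F'}-\psi_F=t_\sigma s_\sigma$. We divide the formula of Proposition~\ref{prop:toric} by $r$ and evaluate its terms.
\begin{itemize}
\item A triangle gives $V_F\psi_F$, and an edge $\sigma\subset F\cap\partial\Gamma$ gives $-s_\sigma\psi_F$.
\item An interior edge gives $t_\sigma d_\sigma^2$, because $d_\sigma={\rm vol}(\sigma)|G_\sigma|/r$ and $l(\sigma)=t_\sigma{\rm vol}(\sigma)/r$.
\item A vertex $v\in\partial\Gamma$ off the axes has $d_v={\rm vol}(v)|G_v|/r$. Turning around $v$, we find $l(v)=\sum t_\sigma\eta_v(v'){\rm vol}(v)/r$, summed over the interior edges $\sigma=[v,v']$. So $v$ gives $-\sum t_\sigma d_v^2\eta_v(v')$.
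\item The vertex $v=a_ie_i$ has $d_v=r_ia_i/r$. Let $F$ be the triangle where the $i$-th half-line starts. Turning from $F$ towards the two coordinate planes, we find $\phi_v=\phi_F-\sum t_\sigma\eta_v(v')a_i/r$. So $v$ gives $r_id_v\psi_F-\sum t_\sigma d_v^2\eta_v(v')$.
\end{itemize}
Thus
\begin{equation}\label{eq:delta}
\delta_{(f,G)}=\sum_F\Big(V_F+A_F-\sum_{\sigma\subset F\cap\partial\Gamma}s_\sigma\Big)\psi_F+r\Big(\alpha-\sum_i\frac1{a_i}\Big)+\sum_{\sigma\not\subset\partial\Gamma}t_\sigma(d_\sigma^2-H_\sigma).
\end{equation}

Let $m_i=\min\{w_i^F\,|\,\psi_F=0\}$. The function $\min_Fw^F(re_i+\lambda\omega)-\alpha\lambda$ increases from $r/a_i$ to $rm_i$, with slope $\psi_F$ in the cone over $F$. So the middle term of \eqref{eq:delta} equals $\sum_{\psi_F>0}L_F\psi_F+\Delta$, where $\Delta=r(\alpha-\sum m_i)\ge0$.

An interior edge which is not flat contributes at least $-P_\sigma t_\sigma s_\sigma$. This accounts for its occurrence in the two numbers $Q_F$.

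Let $\sigma=[v,v']$ be flat, with $v\in\partial\Gamma$. Then $v/d_v$ and $\omega$ form a basis of $M\cap\RR\sigma$, so $d_\sigma=d_v\eta_v(v')$. If $v'$ is interior, it follows that $d_\sigma^2\ge H_\sigma$. If $v'\in\partial\Gamma$, then
\[ d_\sigma^2-H_\sigma=d_\sigma(d_\sigma-d_v-d_{v'})\ge-d_\sigma. \]
In this last case $\omega$ lies in the interior of the cone over $\sigma$. So there is at most one such edge, and $\psi=0$ on both sides of it. The vector $v\times v'$ has coordinate sum zero and is divisible by ${\rm vol}(\sigma)\ge d_\sigma$. Hence $\Delta\ge t_\sigma d_\sigma$, which compensates for this edge.
\end{proof}

\begin{lemma}\label{lem:Q}
If $\psi_F>0$, then $Q_F\ge0$.
\end{lemma}

\begin{proof}
Since $\omega$ is not in the cone over $F$, there are one or two outgoing edges. Name the vertices $v,v',v_0$, with divisibilities $d,d',d_0$. Write $s,s_1,s_2$ for the numbers $s_\sigma$ of $[v,v']$, $[v,v_0]$, $[v',v_0]$. Put $V=V_F$ and $\Pi=\sum_{\rm in}P_\sigma-\sum_{\rm out}P_\sigma$. We shall use the inequality
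\begin{equation}\label{eq:lin}
x\Big(\frac VS-1\Big)+\frac{\beta^2}S\le V\qquad\text{for }0\le x\le S,\ \ 0\le\beta\le\min(S,V).
\end{equation}
It is linear in $x$, and clear for $x=0$ and $x=S$.

a) Suppose that $[v,v']$ is the only outgoing edge. Then
\[ sv_0=V\omega+s_2v+s_1v'. \]
So $v_0$ is interior, and applying $w^F$ gives $s>s_1+s_2$. If $v\in\partial\Gamma$ and $s_1>0$, then $s\,\eta_v(v_0)=V+s_1\eta_v(v')$, and hence
\[ P_{[v,v_0]}=\frac{d^2}{s_1}\Big(\frac Vs-1\Big)+\frac{d^2\eta_v(v')}s . \]
Otherwise $[v,v_0]$ contributes $0$. The same holds for $v'$. Since $d^2/s_1\le s_1$ and $d'^2/s_2\le s_2$, we get $\Pi\le x(V/s-1)+d_{[v,v']}^2/s$ for some $x$ with $0\le x\le s$. So $\Pi\le V$ by \eqref{eq:lin}.

b) From now on let $[v,v']$ be incoming and the other two edges outgoing. Then
\[ sv_0=s_2v+s_1v'-V\omega,\qquad s<s_1+s_2. \]
If $v\in\partial\Gamma$, this gives
\begin{equation}\label{eq:height}
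s\,\eta_v(v_0)=s_1\eta_v(v')-V,
\end{equation}
and symmetrically for $v'$. If $v$ and $v'$ are interior, then $\Pi\le0$. If only $v'$ is interior, then $P_{[v',v_0]}\ge0$, and \eqref{eq:height} gives
\[ \Pi\le\frac{d^2}s\Big(\frac V{s_1}-1\Big)+\frac{d_{[v,v_0]}^2}{s_1}. \]
Since $d^2/s\le d\le s_1$, we again have $\Pi\le V$ by \eqref{eq:lin}.

c) It remains to treat $v,v'\in\partial\Gamma$. After permuting the coordinates, we have $v=(i,p,0)$ and $v'=(j,0,q)$, with $p=\eta_{v'}(v)>0$ and $q=\eta_v(v')>0$. Define positive integers $b,b',c,W$ by
\[ s_1=db,\qquad s_2=d'b',\qquad s=dd'c,\qquad V=dd'W . \]
Then $c<b+b'$, and $d_0$ divides $b$, $b'$ and $W$. By \eqref{eq:height},
\[
\Pi=\frac Wc\Big(\frac db+\frac{d'}{b'}\Big)-\frac{dd'}c+B+B',\qquad B=\frac{\beta^2_{[v,v_0]}-d_0^2\,\eta_{v_0}(v)}{s_1},
\]
with $B'$ defined symmetrically. We have $B=d/b$ if $v_0$ is interior, and $B=db$ if $[v,v_0]\subset\partial\Gamma$. In the remaining case $\eta_{v_0}(v)\ge d$, so $B\le d_0^2(d-1)/b$.

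Next we bound $L_F$. If $i/p+j/q>1$, the plane through $0,v,v'$ separates $e_1$ from $\omega$. If $i/p+j/q<1$, then $i,j>0$ by the choice of $p$ and $q$, and the plane separates $e_2$ and $e_3$ from $\omega$. The corresponding half-line meets the plane in the point $(y_2v+y_1v')/s$. By Cramer's rule,
\[ (y_1,y_2)=(p,q),\quad(i,q-j),\quad(p-i,j)\qquad\text{for }e_1,\ e_2,\ e_3 . \]
These are positive multiples of $d$ and $d'$ respectively. Since $V\omega=s_2v+s_1v'-sv_0$, the part of the half-line in the cone over $F$ has length $\frac Vs\min(y_1/s_1,y_2/s_2)$. In both cases we obtain
\[ L_F\ge\frac Vs\min\Big(\frac p{s_1},\ \frac q{s_2},\ \frac d{s_1}+\frac{d'}{s_2}\Big). \]
By \eqref{eq:height}, this is the same as
\begin{equation}\label{eq:L}
L_F\ge\frac W{cbb'}\min\big(W+c\,\eta_{v'}(v_0),\ W+c\,\eta_v(v_0),\ b+b'\big).
\end{equation}
There are four cases. We repeatedly use $d+d'-1\le dd'$.

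(i) {\em The vertex $v_0$ is interior.} The minimum in \eqref{eq:L} is at least $c+1$, so $L_F\ge(W/c+1)/(bb')$. Therefore
\[
\Pi-L_F\le\Big(\frac db+\frac{d'}{b'}-\frac1{bb'}\Big)\Big(\frac Wc+1\Big)-\frac{dd'}c\le dd'\Big(\frac{W-1}c+1\Big)\le V .
\]

(ii) {\em Exactly one edge, say $[v,v_0]$, lies in $\partial\Gamma$.} Then $W=bq_1$, where $q_1=q/d'$ is an integer, and \eqref{eq:L} gives $L_F\ge W/(cb')$. Since $b'\ge d_0$,
\[
\Pi-L_F\le\frac1c\Big(dq_1+(d'-1)\frac W{d_0}-dd'\Big)+db+(d'-1)d_0 .
\]
The right side is affine in $1/c\in[0,1]$. At $1/c=0$ it is at most $dd'b\le V$. At $1/c=1$, the inequalities $q_1+b\le W+1$ and $W/d_0+d_0\le W+1$ bound it by $(d+d'-1)(W+1)-dd'\le V$.

(iii) {\em The vertex $v_0$ lies in $\partial\Gamma$, but no edge does.} Then the three vertices lie on three different sides of $\Gamma$. The half-line from $re_2$ enters the cone over $F$ through $[v,v_0]$, and the one from $re_3$ enters through $[v',v_0]$. Hence $L_F\ge\frac Wc(\frac1b+\frac1{b'})$. Put $\theta=\frac{d-1}b+\frac{d'-1}{b'}$, so that $\theta\le dd'/d_0$. Then
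\[
\Pi-L_F\le\theta\Big(\frac Wc+d_0^2\Big)-\frac{dd'}c\le dd'\Big(\frac{W/d_0-1}c+d_0\Big)\le V .
\]

(iv) {\em Two edges lie in $\partial\Gamma$.} Then $v_0=a_1e_1$. With $k=a_1/r\le d_0$ we have $s_1=kp$, $s_2=kq$, $V=kpq$, $A_F\ge k$ and $L_F\ge pq/s$. Therefore
\[ Q_F\ge k(p-1)(q-1)+\frac{(p-d^2)(q-d'^2)}s . \]
If the last term is negative, we may assume by symmetry that $p<d^2$ and $q>d'^2$. Since $p\ge d$ and $s\ge d$, its absolute value is at most $(d-1)(q-1)$. On the other hand, $k(p-1)=s_1-k\ge dd_0-d_0\ge d-1$. So $Q_F\ge0$.
\end{proof}

Lemmas~\ref{lem:sum} and \ref{lem:Q} together prove the following.

\begin{theorem}\label{thm:surfaces}
Let $f(x_1,x_2,x_3)$ be convenient and Newton non-degenerate, and let $G\subset{\rm SL}_3(\CC)$ be a finite diagonal group leaving $f$ invariant. Then
\[ \Var_{(f,G)}\le\frac1{12}\hat c\,\mu_{(f,G)}, \]
and the difference of the two sides is $\frac16\delta_{(f,G)}$, given by \eqref{eq:delta}.
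\end{theorem}

For the cusp $x_1^{a_1}+x_2^{a_2}+x_3^{a_3}-x_1x_2x_3$, all $\psi_F$ vanish, and $d_\sigma^2=H_\sigma$ for the three interior edges. So \eqref{eq:delta} gives $\delta_{(f,G)}=|G|\,(1-\sum1/a_i)$. By Pick's formula $|G|=2j_G+r_1+r_2+r_3-2$, where $j_G$ is the number of elements of age one fixing only the origin. Hence this value is minus the orbifold Euler characteristic occurring in \cite[Theorem~21]{ET}, and we recover that theorem.

\end{document}
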